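\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}

\title{A short proof of an improved restriction estimate in $\mathbb{R}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Fourier restriction estimate for positively curved hypersurfaces in $\R^4$ when $p>2+\frac{152}{191}$. This contains the range $p>2+\frac{356}{447}$ obtained by Moreira. The two-scale decomposition, the planebrush estimate and the rescaling arguments of the earlier proofs are all replaced by a count of quadrilaterals at a single scale.
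\end{abstract}

\maketitle

\section{Introduction}

A function whose Fourier transform lives on a curved hypersurface is a sum of wave-packets, each concentrated on a thin tube. How large it can be depends on how often those tubes meet, so restriction estimates lead to questions in incidence geometry. This paper gives a short treatment of the incidence problem behind recent restriction estimates in four dimensions.

Let $h$ be a $C^2$ function with positive definite Hessian on the closed unit ball $B^3(0,1)$, and let $S\subset\R^4$ be its graph. The extension operator is
\[
Ef(x,t)=\int_{B^3(0,1)}e^{2\pi i(x\cdot\xi+th(\xi))}f(\xi)\,d\xi .
\]
In this dimension, Stein's conjecture \cite{Ste79} reads as follows.

\begin{conjecture}[Restriction conjecture in $\R^4$]\label{conj}
For every $p>\frac83$,
\begin{equation}\label{eq:restriction}
\|Ef\|_{L^p(\R^4)}\lesssim_p\|f\|_{L^p(B^3(0,1))}.
\end{equation}
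\end{conjecture}

Guth \cite{Gut18} reached $p>2+\frac45$ by polynomial partitioning, and small gains were made by Demeter \cite{Dem19} and by Hickman and Rogers \cite{HR19}. Wang and Wu \cite{WW24} then showed how refined decoupling turns two-ends incidence estimates into restriction estimates. Borges et al.\ \cite{BCCLXZ} combined that method with the planebrush of Katz and Zahl \cite{KZ} to get $p>2+\frac{200}{251}$. Moreira \cite{Mor26} extracted one more inequality from the Katz--Zahl construction and proved \eqref{eq:restriction} for $p>2+\frac{356}{447}$. We give a simpler proof of his theorem, which also yields a slightly larger range.

\begin{theorem}\label{thm:main}
The estimate \eqref{eq:restriction} holds for every $p>2+\frac{152}{191}$.
\end{theorem}

For comparison, $2+\frac{152}{191}\approx2.79581$ and $2+\frac{356}{447}\approx2.79642$. According to \cite[Section 1.1]{XW26}, a recent manuscript of OpenAI derives the whole of Conjecture~\ref{conj} from a proof of the local smoothing conjecture. We have not examined that manuscript and do not use it. Our concern is the simplicity of the argument. We also leave aside the Kakeya and off-diagonal estimates of \cite{Mor26}.

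Like the proofs in \cite{BCCLXZ,Mor26}, ours starts from a dichotomy of Guth and Zahl \cite{GZ18}. Either the tubes through a typical point $x$ are trilinearly transverse, or their directions lie within $\theta$ of a plane $\Pi(x)$. The first case is handled by the trilinear estimate of \cite{GZ18}. The work lies in the second, \emph{plany}, case. There the earlier proofs reduce to robustly transverse families and group the tubes into $\theta$-tubes by the fine/coarse decomposition of \cite{KZ}. They then apply the planebrush estimate to the coarse family and rescale each coarse tube. In \cite{Mor26}, a localized trilinear estimate is added.

We use none of these steps. In a nearly extremal family, the hairbrush of any one tube covers a large part of the union. Hence a typical pair of points $x,z$ is joined by many paths consisting of two tubes. The corner of such a path lies near both $x+\Pi(x)$ and $z+\Pi(z)$. Two transverse planes in $\R^4$ meet in one point, so all these paths leave $x$ in almost the same direction, and there cannot be many of them. Transversality holds because its failure would confine a whole hairbrush to a thin slab.

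The closest earlier idea is the planebrush itself \cite{KZ}, which also exploits paths of length two in a plany family; see \cite{LRZ} for its finite field form. The use of planiness to improve on a hairbrush bound goes back to \cite{GZ18}. Lemmas~\ref{lem:brush} and~\ref{lem:caps} are forms of Wolff's hairbrush argument \cite{Wol95}, with the two-ends improvement of \cite{WW24,GWX25}. The idea of spending the spare power of the density in that bound is taken from \cite{BCCLXZ}. The passage to restriction in Section~\ref{sec:restriction} is the argument of Wang and Wu, which we write out for completeness. The new part is Sections~\ref{sec:slab} and~\ref{sec:quad}.

Four results are quoted without proof: the planar two-ends Furstenberg inequality, the trilinear Kakeya estimate, refined decoupling and $\varepsilon$-removal. All four are also inputs to \cite{BCCLXZ,Mor26}.

\medskip
\noindent\textbf{Notation.}
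\begin{itemize}
\item $A\lesssim B$ and $A=O(B)$ mean $|A|\le CB$, where $C$ may depend on $h$ and on fixed parameters such as $\varepsilon,\varepsilon_1,\varepsilon_2$. We write $A\sim B$ if $A\lesssim B\lesssim A$. Constants appearing in exponents are absolute.
\item The scale $\delta$ is always small, and $R$ large, in terms of the fixed parameters.
\item $\#$ denotes cardinality, $|\cdot|$ Lebesgue measure, and $N_r$ the closed $r$-neighborhood. For a line $\ell$, $v(\ell)$ is a unit vector parallel to $\ell$. Angles between lines lie in $[0,\frac\pi2]$.
\end{itemize}

\section{Preliminaries}

We represent $\delta$-tubes by their axes and $\delta$-cubes by their centers. Fix $0<\varepsilon_2<\varepsilon_1<\frac12$ and write
\[
s:=\delta^{\varepsilon_1}.
\]
Bounded powers of $s$ are acceptable losses and may be ignored on a first reading.

\begin{definition}[Two-ends configuration]\label{def:config}
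Let $P\subset\delta\Z^4\cap B(0,2)$, and let $L$ be a nonempty set of lines in $\R^4$, any two of which make an angle at least $\delta$. A set of incidences $I\subset P\times L$ is a two-ends configuration with parameter $n\geq1$ if each shading $Y(\ell):=\{x:(x,\ell)\in I\}$, $\ell\in L$, satisfies
\[
Y(\ell)\subset N_{2\delta}(\ell),\qquad n\le\#Y(\ell)\le2n,\qquad
\sup_{y\in\R^4}\#\bigl(Y(\ell)\cap B(y,s)\bigr)\le\delta^{\varepsilon_2}n.
\]
Its density is $\lambda:=n\delta$ and its average multiplicity is $\mu:=\#I/\#P$.
\end{definition}

Note that $\lambda\lesssim1$, $\#L\lesssim\delta^{-3}$ and $\#I\lesssim\lambda\delta^{-4}$. We fix such a configuration for the rest of this section.

\begin{definition}
For $J\subset I$, set $Y_J(\ell):=\{x:(x,\ell)\in J\}$ and $L_J(x):=\{\ell:(x,\ell)\in J\}$. We call $J$ \emph{$(m,k)$-regular} if it is nonempty and every $(x,\ell)\in J$ satisfies $\#L_J(x)\ge m$ and $\#Y_J(\ell)\ge k$. The angular multiplicity of $J$ is
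\[
M_J(\rho):=\max_{x\in P,\ w\in\mathbb S^3}\#\{\ell\in L_J(x):\angle(\ell,\R w)\le\rho\}.
\]
The hairbrush of a set $Z\subset P$ is
\[
H_J(Z):=\bigcup_{y\in Z}\ \bigcup_{\ell'\in L_J(y)}Y_J(\ell').
\]
\end{definition}

Regular subsets come from a standard fact about bipartite graphs.

\begin{lemma}\label{lem:prune}
A nonempty set $J\subset I$ involving at most $a$ points and at most $b$ lines has a $\bigl(\frac{\#J}{2a},\frac{\#J}{2b}\bigr)$-regular subset.
\end{lemma}

\begin{proof}
As long as some point or line has a positive number of incidences below its threshold, delete them. Fewer than $a\frac{\#J}{2a}+b\frac{\#J}{2b}=\#J$ incidences are deleted in all.
\end{proof}

To estimate hairbrushes we need the planar two-ends Furstenberg inequality.

\begin{theorem}[Theorem 2.1, \cite{WW24}; see also \cite{WW25}]\label{thm:planar}
Consider lines $\ell\subset\R^2$ with $\delta$-separated directions, and sets $U(\ell)\subset N_\delta(\ell)\cap B^2(0,1)$ that are unions of $\delta$-discs. Suppose that $|U(\ell)|\ge\lambda'\delta$, and that $|U(\ell)\cap\tau|\lesssim\delta^{\varepsilon_2}|U(\ell)|$ for every $\delta\times\delta^{\varepsilon_1}$ rectangle $\tau$. Then, for every $\varepsilon>0$,
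\[
\Bigl|\bigcup_\ell U(\ell)\Bigr|\gtrsim\delta^{\varepsilon+\frac{\varepsilon_1}2}(\lambda')^{\frac12}\sum_\ell|U(\ell)|.
\]
\end{theorem}

\begin{lemma}[Size of a hairbrush]\label{lem:brush}
Let $J\subset I$ be $(m,k)$-regular with $k\ge n|\log\delta|^{-3}$, and suppose that $M_J(r)\le\frac m2$ for some $r\in[\delta,1]$. If $Z\subset Y_J(\ell)$ and $\#Z\ge\frac k2$, then
\[
\#H_J(Z)\ge s^4\lambda^{\frac52}\delta^{-2}mr.
\]
\end{lemma}

\begin{proof}
For each $y\in Z$, at least $\frac m2$ lines of $L_J(y)$ make an angle greater than $r$ with $\ell$. Each such line is incident to $O(r^{-1})$ points of $Z$, so there are $\gtrsim kmr$ of these lines. By pigeonholing, there are $\alpha\ge r$ and a family $\mathcal H$ of them, all making an angle $\sim\alpha$ with $\ell$, such that
\[
\#\mathcal H\gtrsim kmr|\log\delta|^{-1}.
\]
For $\ell'\in\mathcal H$, fix $y\in Z\cap Y_J(\ell')$ and put $Y'(\ell'):=Y_J(\ell')\setminus B(y,s)$. The two-ends condition gives $\#Y'(\ell')\ge\frac k2$.

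Take the origin on $\ell$, and write $z^\perp$ for the component of $z$ orthogonal to $\ell$. Choose a maximal $\frac\delta\alpha$-separated set of unit vectors $w\perp\ell$. Partition $\mathcal H$ into families $\mathcal H_w$ so that $v(\ell')^\perp=|v(\ell')^\perp|w+O(\delta)$ for $\ell'\in\mathcal H_w$. If $\ell'\in\mathcal H_w$ and $z\in Y'(\ell')$, then $z=y+tv(\ell')+O(\delta)$ with $s\lesssim|t|\lesssim1$. Therefore
\begin{equation}\label{eq:perp}
z^\perp=\beta w+O(\delta)\qquad\text{with }|\beta|\gtrsim s\alpha .
\end{equation}
Thus $z$ determines $\pm w$ up to an error $O(\frac{\delta}{s\alpha})$. It follows that the sets $H_w:=\bigcup_{\ell'\in\mathcal H_w}Y'(\ell')\subset H_J(Z)$ have overlap $O(s^{-2})$.

By \eqref{eq:perp}, $H_w$ lies within $O(\delta)$ of the plane spanned by $v(\ell)$ and $w$, and so do the directions of $\mathcal H_w$. Project onto this plane. A $\delta$-disc receives $O(1)$ points of $H_w$, and the projected lines split into $O(1)$ direction-separated families. Thickening the projected points to discs of radius $\sim\delta$ gives shadings of density $\gtrsim k\delta$, which are two-ends with $\frac{\varepsilon_2}2$ in place of $\varepsilon_2$. After a dilation by a constant, Theorem~\ref{thm:planar} with $\varepsilon=\frac{\varepsilon_1}2$ gives $\#H_w\gtrsim s(k\delta)^{\frac12}k\,\#\mathcal H_w$. Summing in $w$,
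\[
\#H_J(Z)\gtrsim s^3(k\delta)^{\frac12}k^2mr|\log\delta|^{-1}.
\]
One more factor of $s$ absorbs the logarithms and the constant.
\end{proof}

The next lemma bounds the number of lines through a point in caps of every size. It takes the place of the reduction to robustly transverse families.

\begin{lemma}[Angular non-concentration]\label{lem:caps}
Let $\Lambda:=s^{-3}\lambda^{-\frac34}\delta^{-1}$. There is $I_1\subset I$ with $\#I_1\ge\frac12\#I$ and
\[
M_{I_1}(\rho)\le\Lambda\rho\qquad\text{for all }\rho\ge\delta .
\]
\end{lemma}

\begin{proof}
We go through the scales $\rho=\delta,2\delta,4\delta,\dots$, ending with the first one that is at least $2$. At scale $\rho$, partition $L$ into classes of angular diameter at most $\rho$, so that any cap of radius $\rho$ meets $O(1)$ classes. Whenever a point is still incident to more than $c\Lambda\rho$ lines of one class, delete those incidences. If the absolute constant $c\in(0,1)$ is small enough, the surviving set has $M(\rho)\le\frac12\Lambda\rho$. Together with the earlier stages, this gives $M(r)\le\Lambda r$ for all $r\in[\delta,\rho]$.

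There are $O(|\log\delta|)$ stages and $\#I\ge n\#L$. So it suffices to show that the set $D$ deleted from a class $L'$ at scale $\rho$ satisfies $\#D\le n\#L'|\log\delta|^{-2}$. Suppose not. The set $D$ involves at most
\[
a:=\frac{\#D}{c\Lambda\rho}\lesssim\frac{n(\rho/\delta)^3}{\Lambda\rho}=\frac{\lambda\rho^2}{\Lambda\delta^4}
\]
points. By Lemma~\ref{lem:prune}, it has an $(m,k)$-regular subset $J$ with $m=\frac12c\Lambda\rho$ and $k=\frac12n|\log\delta|^{-2}$. Put $r:=\frac14c\rho$. Since $s^{-3}\lesssim c\Lambda\rho\le\#L'\lesssim(\rho/\delta)^3$, we have $r\ge\delta$. The earlier stages then give $M_J(r)\le\Lambda r=\frac m2$. Applying Lemma~\ref{lem:brush} to any nonempty $Z=Y_J(\ell)$, we get
\[
s^4\lambda^{\frac52}\delta^{-2}\Lambda\rho^2\lesssim a\lesssim\frac{\lambda\rho^2}{\Lambda\delta^4}.
\]
By the definition of $\Lambda$ this says $s^{-2}\lesssim1$, which is false for small $\delta$.
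\end{proof}

Our last geometric input is the trilinear Kakeya estimate. The form below is also the case of three tubes in $\R^4$ of \cite[Theorem 1.3]{Zah21}.

\begin{theorem}[Proposition 3.1, \cite{GZ18}, with \cite{KR18}]\label{thm:GZ}
If $\mathbb T$ is a set of $\delta$-tubes of unit length in $\R^4$ with $\delta$-separated directions $v(T)$, then for every $\varepsilon>0$,
\[
\int\Bigl(\sum_{T_1,T_2,T_3\in\mathbb T}\mathbf 1_{T_1\cap T_2\cap T_3}\,|v(T_1)\wedge v(T_2)\wedge v(T_3)|^{\frac{12}{13}}\Bigr)^{\frac{13}{27}}
\lesssim\delta^{-\frac13-\varepsilon}(\delta^3\#\mathbb T)^{\frac43}.
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

We first prove an incidence estimate and then convert it into a restriction estimate.

\subsection{A two-ends incidence estimate}

\begin{theorem}\label{thm:incidence}
Every two-ends configuration satisfies
\[
\mu\lesssim s^{-4}\lambda^{-\frac{77}{76}}\delta^{-\frac{37}{38}}.
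\]
\end{theorem}

In the language of \cite{BCCLXZ,Mor26}, this is an estimate of type $\mathbf{TE}(d,\frac{d+1}2,1)$ with $d=3+\frac1{38}$.

\begin{proof}
Take $\Lambda$ and $I_1$ from Lemma~\ref{lem:caps} and set $\nu:=\mu/\Lambda$. Since $\#I_1\le M_{I_1}(2)\#P\le2\Lambda\#P$, we have $\nu\le4$. This is the usual hairbrush bound, and we must improve on it. Define two angles
\[
\theta:=s^{-6}\delta^{\frac14}\lambda^{-\frac32}\nu^{-2},\qquad\varphi:=\nu^3\lambda .
\]
Then $\theta\ge\delta$ and $\varphi\lesssim1$. Our goal is the inequality
\begin{equation}\label{eq:goal}
\nu^7\lambda\lesssim\theta .
\end{equation}
It is immediate if $\theta\ge\varphi$ or $\nu\le64\delta$. We may therefore assume that $\delta\le\theta<\varphi$ and that $r:=\frac\nu{64}$ lies in $[\delta,1]$. Lemma~\ref{lem:caps} gives
\begin{equation}\label{eq:r}
M_{I_1}(r)\le\frac\mu{64}.
\end{equation}

\subsubsection{The trilinear estimate}
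Write $d(x):=\#L_{I_1}(x)$. Call $x$ \emph{plany} if there is a two-dimensional subspace $\Pi(x)$ such that at least half of the lines $\ell\in L_{I_1}(x)$ satisfy
\begin{equation}\label{eq:plany}
\operatorname{dist}(v(\ell),\Pi(x))\le\theta .
\end{equation}
Let $P'$ be the set of points that are not plany and have $d(x)\ge\frac\mu4$. At $x\in P'$, choose any first line. By \eqref{eq:r}, at least half of the lines make an angle greater than $r$ with it. Given such a second line, at least half of the directions are at distance greater than $\theta$ from the span of the first two. So at least $\frac14d(x)^3$ triples have wedge product $\gtrsim\nu\theta$.

The $\delta$-cube centered at $x$ lies in $N_{3\delta}(\ell)$ whenever $(x,\ell)\in I$. Hence Theorem~\ref{thm:GZ}, with $\varepsilon=\varepsilon_1$ and after a dilation by a constant, gives
\[
\delta^4(\mu\nu\theta)^{\frac49}\sum_{x\in P'}d(x)
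\lesssim\delta^4\sum_{x\in P'}d(x)^{\frac{13}9}(\nu\theta)^{\frac49}
\lesssim s^{-1}\delta^{-\frac13}(\delta^3\#L)^{\frac43}.
\]
Here $(\delta^3\#L)^{\frac43}\lesssim\delta^3\#L\le\lambda^{-1}\delta^4\#I$, and $\theta$ was chosen so that $(\mu\nu\theta)^{\frac49}=s^{-4}\delta^{-\frac13}\lambda^{-1}$. Thus $P'$ carries $O(s^3\#I)$ incidences of $I_1$, which is at most $\frac18\#I$.

The points with $d(x)<\frac\mu4$ carry at most $\frac14\#I$ incidences, so the plany points carry at least $\frac18\#I$. At least half of these satisfy \eqref{eq:plany}. By Lemma~\ref{lem:prune}, there is a $(\frac\mu{32},\frac n{32})$-regular set $J\subset I_1$ in which every incidence satisfies \eqref{eq:plany}. From now on we consider only lines that occur in $J$.

In view of \eqref{eq:r}, Lemma~\ref{lem:brush} applies to any $Z\subset Y_J(\ell)$ containing at least half of $Y_J(\ell)$. It gives
\begin{equation}\label{eq:big}
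\mu\,\#H_J(Z)\gtrsim s^4\lambda^{\frac52}\delta^{-2}\mu^2\nu=s^{-2}\varphi\delta^{-4}.
\end{equation}
Since $\mu\#P=\#I\lesssim\lambda\delta^{-4}$, we also get
\begin{equation}\label{eq:fraction}
\#H_J(Y_J(\ell))\gtrsim s^{-2}\nu^3\#P .
\end{equation}

\subsubsection{The slab estimate}\label{sec:slab}
Let $\pi_x$ be the orthogonal projection onto $\Pi(x)$. We claim that for every line $\ell$ and every unit vector $e\perp v(\ell)$,
\begin{equation}\label{eq:transverse}
|\pi_xe|>\varphi\quad\text{for at least half of the points }x\in Y_J(\ell).
\end{equation}
Otherwise \eqref{eq:big} holds for $Z:=\{x\in Y_J(\ell):|\pi_xe|\le\varphi\}$. By \eqref{eq:plany}, every $\ell'\in L_J(x)$ with $x\in Z$ has $|v(\ell')\cdot e|\le\varphi+\theta\le2\varphi$. So $H_J(Z)$ lies in a slab of thickness $O(\varphi)$ orthogonal to $e$. By regularity and \eqref{eq:big}, this slab contains $\gtrsim s^{-2}\varphi\delta^{-4}$ incidences.

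On the other hand, for $\alpha\ge\varphi$ there are $O(\alpha\delta^{-3})$ lines $\ell'$ with $|v(\ell')\cdot e|\le\alpha$. Every line has $O(\delta^{-1})$ incidences, and a line with $|v(\ell')\cdot e|\sim\alpha$ has $O(\frac{\varphi}{\alpha\delta})$ incidences in the slab. Summing over dyadic $\alpha$, the slab contains $O(\varphi\delta^{-4}|\log\delta|)$ incidences. This contradiction proves \eqref{eq:transverse}.

\subsubsection{The quadrilateral estimate}\label{sec:quad}
For each line $\ell$ and each $z\in H_J(Y_J(\ell))$, fix
\begin{itemize}
\item a point $y(\ell,z)\in Y_J(\ell)$ that is incident in $J$ to a line of $L_J(z)$;
\item a unit vector $e(\ell,z)$ orthogonal to both $v(\ell)$ and $\Pi(z)$.
\end{itemize}
The vector exists because we are in $\R^4$. Call $(x,\ell,z)$ \emph{good} if
\[
x\in Y_J(\ell),\qquad|x-y(\ell,z)|\ge s,\qquad|\pi_xe(\ell,z)|>\varphi .
\]
By \eqref{eq:transverse} and the two-ends condition, each pair $(\ell,z)$ forms a good triple with at least $\frac14\#Y_J(\ell)$ points $x$. Let $P_J$ be the set of points occurring in $J$. Then \eqref{eq:fraction} and regularity give
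\begin{equation}\label{eq:lower}
\#\{\text{good triples}\}\gtrsim s^{-2}\nu^3\,\#P\,\#J\gtrsim s^{-2}\nu^3\mu\,\#P\,\#P_J .
\end{equation}

For an upper bound, fix a good triple $(x,\ell,z)$ and write $y=y(\ell,z)$, $e=e(\ell,z)$. Let $(x,\ell',z)$ be any good triple with the same $x$ and $z$, and put $y'=y(\ell',z)$. Three sides of the quadrilateral $x,y,z,y'$ are almost orthogonal to $e$. Indeed, $x-y$ is within $O(\delta)$ of $\R v(\ell)$, while $y-z$ and $z-y'$ are within $O(\theta)$ of $\Pi(z)$ by \eqref{eq:plany}. Adding the three sides gives
\[
|(x-y')\cdot e|\lesssim\theta .
\]
The points $x,y'$ lie in $N_{2\delta}(\ell')$ and are at least $s$ apart, so $|v(\ell')\cdot e|\lesssim\theta/s$.

Take an orthonormal basis $u_1,u_2$ of $\Pi(x)$ with $u_1\cdot e=0$. Then $|u_2\cdot e|=|\pi_xe|>\varphi$. By \eqref{eq:plany} we can write $v(\ell')=b_1u_1+b_2u_2+O(\theta)$, and the last paragraph forces $|b_2|\lesssim\frac\theta{s\varphi}$. Hence $\ell'$ makes an angle $O(\frac\theta{s\varphi})$ with $u_1$, which does not depend on $\ell'$. Lemma~\ref{lem:caps} now gives
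\[
\#\{\text{good triples}\}\lesssim\Lambda\frac{\theta}{s\varphi}\,\#P_J\,\#P .
\]
Comparing with \eqref{eq:lower} and recalling that $\mu=\nu\Lambda$, we obtain $\nu^4\varphi\lesssim s\theta$. This proves \eqref{eq:goal}.

\subsubsection{Interpolation}
Substituting the value of $\theta$ into \eqref{eq:goal} and using $\nu\le4$,
\[
\nu^{\frac{19}2}\lesssim\nu^9\lesssim s^{-6}\delta^{\frac14}\lambda^{-\frac52}.
\]
Thus $\nu\lesssim s^{-1}\delta^{\frac1{38}}\lambda^{-\frac5{19}}$. Since $\frac34+\frac5{19}=\frac{77}{76}$, multiplying by $\Lambda$ finishes the proof.
\end{proof}

\begin{remark}
For a full set of directions, and up to small losses, the planebrush bound used in \cite{Mor26} implies $\nu^6\lesssim\theta\lambda^{-\frac74}$ when the family is plany at scale $\theta$. Our bound $\nu^7\lesssim\theta\lambda^{-1}$ has a worse power of $\nu$ and a better power of $\lambda$. The interpolation above has room for the worse power of $\nu$, which explains why the simpler argument gives the larger range.
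\end{remark}

\subsection{Restriction consequence of the incidence estimate}\label{sec:restriction}

We follow \cite{WW24}, using a mixed norm that goes back to Guth \cite{Gut16}. Put $p:=2+\frac{152}{191}$, and extend $h$ to a slightly larger ball on which its Hessian is still positive definite. Set
\[
A_R(f):=\sup_{\xi}\Bigl(R^{\frac32}\int_{B^3(\xi,R^{-1/2})}|f|^2\Bigr)^{\frac12}.
\]
For $f$ of bounded support and $1\le R'\le R$, we have $\|f\|_2\lesssim A_{R'}(f)\lesssim A_R(f)\lesssim\|f\|_\infty$. For $R\ge R_0(h)$, let $K(R)$ be the least constant such that
\[
\int_{B_R}|Ef|^p\le K(R)\,\|f\|_2^2\,A_R(f)^{p-2}
\]
for all balls $B_R$ of radius $R$ and all $f$ supported in $B^3(0,1+R^{-\frac14})$. Here the integral defining $Ef$ is taken over the support of $f$. Trivially $K(R)\lesssim R^4$.

\begin{proposition}\label{prop:local}
For every $\varepsilon\in(0,1)$, one has $K(R)\lesssim R^\varepsilon$.
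\end{proposition}

Let $\varepsilon_1$ be a small absolute multiple of $\varepsilon$, and set
\[
\varepsilon_2:=\tfrac14\varepsilon\varepsilon_1,\qquad\delta:=R^{\varepsilon_1-\frac12},\qquad s:=\delta^{\varepsilon_1}\ge R^{-\varepsilon_1}.
\]

\subsubsection{Wave-packets and refined decoupling}
While working at radius $R$, we may replace $h$ by its mollification $h_R$ with an even kernel at scale $R^{-\frac12}$. It satisfies $|h-h_R|\lesssim R^{-1}$ and $|D^jh_R|\lesssim_jR^{\frac j2-1}$ for $j\ge2$. This changes $K(R')$ by at most a constant factor for every $R'\le R$. To see it, center the ball at the origin by modulating $f$, and expand $e^{\pm2\pi it(h-h_R)}$ in a power series.

Cover the support of $f$ by boundedly overlapping balls $\omega$ of radius $R^{-\frac12}$ and center $\xi_\omega$, with a partition of unity $\psi_\omega$. Let $\widetilde\psi_\omega$ be a standard bump function equal to $1$ on $\omega$ and supported in $2\omega$. Expanding each $f\psi_\omega$ in a Fourier series gives
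\[
f=\sum_Tf_T,\qquad f_T(\xi)=c_TR^{\frac34}e^{-2\pi ik\cdot\xi}\widetilde\psi_\omega(\xi),\qquad T=(\omega,k),\quad k\in\tfrac14R^{\frac12}\Z^3 .
\]
By Parseval's identity, for every $\omega$ and every set $\W$ of packets,
\begin{equation}\label{eq:orth}
\sum_k|c_{(\omega,k)}|^2\lesssim\int_\omega|f|^2,\qquad\Bigl\|\sum_{T\in\W}f_T\Bigr\|_2^2\lesssim\sum_{T\in\W}|c_T|^2 .
\end{equation}
For $|t|\lesssim R$ and every $N$, integration by parts gives
\[
|Ef_T(x,t)|\lesssim_N|c_T|R^{-\frac34}\bigl(1+R^{-\frac12}|x-k+t\nabla h(\xi_\omega)|\bigr)^{-N}.
\]
We identify $T$ with the tube $\{|t|\le2R,\ |x-k+t\nabla h(\xi_\omega)|\le\delta R\}$. On $B(0,2R)$, the function $Ef_T$ is negligible outside $T$ and has $L^{\frac{10}3}$ norm $O(|c_T|)$. With this normalization, refined decoupling takes the following form. Its constant is unaffected by the mollification, since all frequencies stay within $O(R^{-1})$ of the original surface.

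\begin{theorem}[Theorem 4.2, \cite{GIOW}; see also Theorem 0.3, \cite{WW24}]\label{thm:dec}
Let $\W$ be a set of packets with $|c_T|\sim a$. Let $U\subset B(0,2R)$ be a union of cubes of side $\delta R$, each meeting at most $M\ge1$ tubes of $\W$. Then
\[
\int_U\Bigl|\sum_{T\in\W}Ef_T\Bigr|^{\frac{10}3}\lesssim R^{O(\varepsilon_1)}M^{\frac23}a^{\frac{10}3}\#\W .
\]
\end{theorem}

\subsubsection{The local estimate}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We will show that, for large $R$,
\begin{equation}\label{eq:recursion}
K(R)\lesssim(\log R)^{O(1)}\Bigl(s^{-\frac\varepsilon2}K(10sR)+R^{O(\varepsilon_1)}\Bigr).
\end{equation}
The proposition then follows by induction on $R$, because $(\log R)^{O(1)}s^{\frac\varepsilon2}\to0$ and the term $R^{O(\varepsilon_1)}$ is at most $R^{\frac\varepsilon2}$.

Assume that $B_R=B(0,R)$ and $\|f\|_2=1$, and write $A:=A_R(f)\gtrsim1$. Packets that miss $B(0,2R)$, or have $|c_T|\le R^{-100}$, are negligible. Tile $\R^4$ by cubes $Q$ of side $\delta R$ centered on $\delta R\Z^4$. We pigeonhole first the size of $c_T$ and then the contribution of each cube, discarding cubes that contribute less than $R^{-100}$. This gives a sum $g=\sum_{T\in\W}f_T$ with $|c_T|\sim a$, and a set $X$ of cubes meeting $B_R$, such that the integrals $\int_Q|Eg|^p$, $Q\in X$, agree up to a factor of $2$ and
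\begin{equation}\label{eq:pigeon}
\int_{B_R}|Ef|^p\lesssim1+(\log R)^{O(1)}\sum_{Q\in X}\int_Q|Eg|^p .
\end{equation}
By \eqref{eq:orth}, $a^2\#\W\lesssim1$, and each $\omega$ contributes $O(R^{-\frac32}A^2a^{-2})$ packets to $\W$.

\smallskip
\emph{The two-ends reduction.} Group the cubes into cubical blocks $B$ of side between $sR$ and $2sR$. For $T\in\W$, start with the set $Y(T)$ of cubes of $X$ that meet $T$. As long as some block contains more than a fraction $\delta^{2\varepsilon_2}=s^{\frac\varepsilon2}$ of the current $Y(T)$, remove its cubes from $Y(T)$ and say that $T$ is \emph{attached} to that block. The size of $Y(T)$ decreases geometrically, so each tube is attached to $O(s^{-\frac\varepsilon2}\log R)$ blocks.

For dyadic $n\ge1$, let $\W_n$ consist of the tubes whose final shading has $n\le\#Y(T)<2n$. There are $O(\log R)$ values of $n$. On the cubes of $X$ in a block $B$, up to a negligible error,
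\begin{equation}\label{eq:split}
Eg=Eg_B+\sum_nG_n,\qquad g_B:=\sum_{T\text{ attached to }B}f_T,\qquad G_n:=\sum_{T\in\W_n}\sum_{Q\in Y(T)}\mathbf 1_QEf_T .
\end{equation}
By \eqref{eq:orth}, $\sum_B\|g_B\|_2^2\lesssim s^{-\frac\varepsilon2}\log R$ and $A_{10sR}(g_B)\lesssim A_R(g_B)\lesssim A$. Moreover $g_B$ is supported in $B^3(0,1+(10sR)^{-\frac14})$. Hence
\begin{equation}\label{eq:oneend}
\sum_B\int_B|Eg_B|^p\lesssim s^{-\frac\varepsilon2}(\log R)K(10sR)A^{p-2}.
\end{equation}

\smallskip
\emph{The multiplicity bound.} Let $\mu_n(Q):=\#\{T\in\W_n:Q\in Y(T)\}$. Since $\nabla h$ is bi-Lipschitz, $\W_n$ splits into $O(R^{3\varepsilon_1-\frac32}A^2a^{-2})=O(\delta^3A^2a^{-2})$ families with $\delta$-separated directions. Dilate by $R^{-1}$, and let $P$ be the set of centers of the cubes of $X$. A ball of radius $s$ meets $O(1)$ dilated blocks, so each family is a two-ends configuration with $\lambda=n\delta$. Applying Theorem~\ref{thm:incidence} to each family and adding,
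\[
\frac1{\#X}\sum_{Q\in X}\mu_n(Q)\lesssim\delta^3\frac{A^2}{a^2}\,s^{-4}(n\delta)^{-\frac{77}{76}}\delta^{-\frac{37}{38}}
=s^{-4}\frac{A^2}{a^2}\Bigl(\frac\delta n\Bigr)^{\frac{77}{76}}.
\]
By Markov's inequality, at least half of the cubes of $X$ satisfy
\[
\mu_n(Q)\le M_n:=s^{-5}\frac{A^2}{a^2}\Bigl(\frac\delta n\Bigr)^{\frac{77}{76}}\qquad\text{for every }n .
\]
Let $U$ be their union. The cubes of $X$ contribute comparably to \eqref{eq:pigeon}, so it suffices to estimate $\int_U|Eg|^p$.

\smallskip
\emph{Interpolation.} Plancherel's theorem at each time $t$, together with \eqref{eq:orth}, gives $\int_Q|G_n|^2\lesssim\delta R\,a^2\mu_n(Q)$. Therefore
\[
\int_U|G_n|^2\lesssim\delta R\,a^2n\#\W\lesssim R^{O(\varepsilon_1)}\frac n\delta .
\]
On $U\cap B$, the function $G_n$ agrees up to a negligible error with the sum of $Ef_T$ over the tubes of $\W_n$ not attached to $B$. Exactly $\mu_n(Q)$ of those tubes meet a given cube $Q\subset U\cap B$. Also $M_n\geq1$, because $A^2a^{-2}\gtrsim R^{\frac32}$ and $n\lesssim\delta^{-1}$. Theorem~\ref{thm:dec}, applied in each of the $O(s^{-4})$ blocks, gives
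\[
\int_U|G_n|^{\frac{10}3}\lesssim R^{O(\varepsilon_1)}M_n^{\frac23}a^{\frac43}\lesssim R^{O(\varepsilon_1)}A^{\frac43}\Bigl(\frac\delta n\Bigr)^{\frac{77}{114}}.
\]
Since $p=\frac{77}{191}\cdot2+\frac{114}{191}\cdot\frac{10}3$, H\"older's inequality yields
\[
\int_U|G_n|^p\lesssim R^{O(\varepsilon_1)}\Bigl(\frac n\delta\Bigr)^{\frac{77}{191}}\Bigl(\frac\delta n\Bigr)^{\frac{77}{191}}A^{\frac{152}{191}}=R^{O(\varepsilon_1)}A^{p-2}.
\]
Together with \eqref{eq:pigeon}, \eqref{eq:split} and \eqref{eq:oneend}, this proves \eqref{eq:recursion}.
\end{proof}

\subsubsection{The global estimate}
Let $\|f\|_{L^p(B^3(0,1))}=1$. The part of $f$ where $|f|\notin[R^{-4},R^4]$ has $L^1$ norm $O(R^{-4})$, so it contributes $O(1)$ to $\|Ef\|_{L^p(B_R)}$. The rest is a sum of $O(\log R)$ pieces $f_j$, with $|f_j|\sim2^j$ on its support. Each satisfies
\[
\|f_j\|_2^2A_R(f_j)^{p-2}\lesssim\|f_j\|_p^p\le1.
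\]
Proposition~\ref{prop:local} therefore gives
\begin{equation}\label{eq:local}
\|Ef\|_{L^p(B_R)}\lesssim_\varepsilon R^\varepsilon\|f\|_{L^p(B^3(0,1))}\qquad\text{for all }\varepsilon>0,\ R\ge1 .
\end{equation}

Finally we use Tao's $\varepsilon$-removal lemma \cite[Theorem 1.2]{Tao99}; see \cite[Theorem 5.3]{Kim17} for surfaces other than the sphere. It states that if \eqref{eq:local} holds for some $p>2$ and $E1$ has power decay at infinity, then \eqref{eq:restriction} holds for every larger exponent. In our case $|E1(x,t)|\lesssim|(x,t)|^{-\frac12}$, by van der Corput's lemma in one variable when $|t|\gtrsim|x|$ and by one integration by parts otherwise. Both steps need only $h\in C^2$. This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
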